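\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bb}{\mathbb}
\newcommand{\ee}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Conditioned random walks and the sine transform]
{The heat kernel local limit theorem for conditioned random walks
by the sine transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(S_n)_{n\geq 1}$ be a centred lattice random walk whose increments have
a moment of order $2+\delta$, and let $\tau_x$ be the first time $k\geq 1$ at
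which $x+S_k$ is negative. Grama and Xiao proved that
$\bb P(x+S_n=y,\tau_x>n-1)$ is approximated by a normalized Dirichlet heat
kernel, uniformly in both endpoints and with an explicit remainder. We give a
short proof of their theorem. Parseval's identity expresses the probability as
the integral of a product of two sine transforms, and each transform is
estimated from a first-order linear recursion. No conditioned limit theorem is
used. The argument also improves the factor
$n^{-\delta/(8(3+\delta))}\log n$ in the remainder to $n^{-\gamma/2}$, for any
$\gamma<\min\{1,\delta\}$.
\end{abstract}

\maketitle

\section{Introduction}

Consider a random walk $S_n=X_1+\dots+X_n$ whose increments are independent,
identically distributed and centred, with variance $\sigma^2\in(0,\infty)$.
In this section we take the walk to be integer-valued with maximal span $1$.
Writing $\tau_x$ for the first $k\geq 1$ such that $x+S_k<0$, we are interested
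in the local probability
\begin{align}\label{eq-object}
\bb P\big(x+S_n=y,\ \tau_x>n-1\big).
\end{align}

Its order of magnitude depends on how $x$ and $y$ compare with $\sqrt n$.
Walks started at the origin were treated by Caravenna \cite{Car05} and by
Vatutin and Wachtel \cite{VW09}, and positive starting points by Uchiyama
\cite{Uch11} and Doney \cite{Don12}; see also the exposition of Denisov and
Wachtel \cite{DW26}. Under a moment of order $2+\delta$, Grama and Xiao
\cite[Theorem 3.1]{GX25} obtained one approximation for all $x$ and $y$, with
an explicit remainder. Its leading term can be written as
\begin{align}\label{eq-leading}
\frac{V(x)}{x}\,\frac{\check V(y)}{y}\,\frac{1}{\sigma\sqrt{2\pi n}}
\Big(e^{-\frac{(x-y)^2}{2\sigma^2n}}-e^{-\frac{(x+y)^2}{2\sigma^2n}}\Big),
\end{align}
where $V$ and $\check V$ are the harmonic functions of the killed walk and of
its reversal. More recently, Tarasov \cite{Tar26} found asymptotic expansions
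in each of three regimes separately, assuming at least a third moment.

To our knowledge, the proof in \cite{GX25} is the only one available for the
uniform statement. It starts from the conditioned central limit theorem with
rate proved in the companion paper \cite{GX24}. This is combined with the
classical local limit theorem, a Fuk--Nagaev inequality and regularity
estimates for the normalized heat kernel, to prove upper and lower bounds of
Caravenna type. A second application of \cite{GX24} then gives the theorem.

The proof given here needs none of these ingredients. It is based on the
observation that \eqref{eq-leading} equals
\begin{align*}
\frac2\pi\int_0^\infty e^{-\sigma^2n\theta^2/2}\,
\frac{V(x)\sin\theta x}{x}\,\frac{\check V(y)\sin\theta y}{y}\,d\theta,
\end{align*}
so that $x$ and $y$ separate under the integral. They also separate in
\eqref{eq-object}. Cut in the middle, this probability is the scalar product
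of the laws of two killed walks, one issued from $x$ and one from $y$, and we
compute the scalar product in the sine basis. The theorem is thereby reduced to
the one-endpoint estimate
\begin{align*}
\bb E\big(\sin\theta(x+S_n);\tau_x>n\big)\approx
e^{-\sigma^2n\theta^2/2}\,\frac{V(x)\sin\theta x}{x},
\end{align*}
which we obtain by following the left-hand side one step at a time. The
resulting remainder is smaller than that of \cite{GX25}. For instance, under a
third moment the exponent $1/32$ is replaced by any exponent below $1/2$. The
non-lattice extension in \cite{GX25} is not considered here.

Several ideas are taken from earlier work. The sine basis is the classical
tool for the simple random walk with absorption \cite{Spi76}. Cutting the path
and reversing its second part is used in \cite{DW15,GX25}. The upper bounds of
Lemma \ref{lem-exit} are known in substance, and we reprove them: the
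persistence bound follows Denisov, Sakhanenko and Wachtel
\cite[Lemma 25]{DSW18}, the three-block local bound follows \cite{DW15}, and
its application to the exit position follows Denisov, Tarasov and Wachtel
\cite{DTW24,DTW26}. These last two papers are the closest in method. They
prove Berry--Esseen bounds under a third moment by decomposing at the exit time
and antisymmetrizing the law of the walk, and our use of the sine is a Fourier
counterpart of that reflection argument. Fourier analysis also appears in
\cite{Uch11}, where it is applied to the walk absorbed at a single point.

Section \ref{sec-notation} fixes the notation and recalls two classical facts.
The theorem is stated in Section \ref{sec-result}. Section \ref{sec-aux}
contains the preliminary upper bounds, and Section \ref{sec-proof} the proof.

The letter $c$ stands for a positive constant, possibly different at each
occurrence, which depends only on the law of $X_1$ and on the exponents
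$\delta$ and $\gamma$. We write $f\asymp g$ for $c^{-1}g\leq f\leq cg$, and
$\bb E(Y;B)$ for the integral of $Y$ over the event $B$.

\section{Notation and background results}\label{sec-notation}

Let $(X_i)_{i\geq1}$ be independent and identically distributed real random
variables such that, for some $\delta>0$,
\begin{align}\label{eq-moments}
\bb E X_1=0,\qquad \bb E X_1^2=\sigma^2>0,\qquad \bb E|X_1|^{2+\delta}<\infty.
\end{align}
Put $S_0=0$, $S_n=X_1+\dots+X_n$ and
$\tau_x=\inf\{k\geq1: x+S_k<0\}$ for $x\in\bb R$. The harmonic function of the
killed walk is defined by
\begin{align}\label{eq-defV}
V(x)=\begin{cases}
-\bb E S_{\tau_x}, & x\geq0,\\
\bb E\big(V(x+X_1);\,x+X_1\geq0\big), & x<0.
\end{cases}
\end{align}
A check over a symbol indicates the same object for the reversed walk
$\check S_n=-S_n$. Every estimate below applies to both walks.

We use two classical facts. The first is that the strict descending ladder
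height $-S_{\tau_0}$ of a centred walk with finite positive variance has a
finite positive mean \cite[Section XVIII.5]{Fel71}. For $x\geq0$, Wald's
identity gives $V(x)=V(0)\bb E N_x$, where $N_x\geq1$ is the number of ladder
steps needed to go below $-x$. Hence, by the elementary renewal theorem,
\begin{align}\label{eq-Vlinear}
V(x)\asymp 1+x,\qquad x\geq0.
\end{align}
The second is the Harris inequality \cite{Har60,EPW67}: if $Y$ and $Y'$ are
non-negative functions of the independent variables $X_1,\dots,X_n$, both
non-decreasing in each variable, then $\bb E(YY')\geq\bb E Y\,\bb E Y'$.

Let $\phi$ and $\Phi$ be the standard normal density and distribution function.
As in \cite{GX25}, set
\begin{align*}
H(u)=2\Phi(u)-1,\qquad L(u)=\frac{H(u)}{u},\qquad
p(u,v)=\frac{\phi(u-v)-\phi(u+v)}{H(u)H(v)},
\end{align*}
with $L$ and $p$ extended by continuity to $\bb R$ and $\bb R^2$, and
\begin{align*}
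V_n(x)=V(x)L\Big(\frac{x}{\sigma\sqrt n}\Big),\qquad
\check V_n(y)=\check V(y)L\Big(\frac{y}{\sigma\sqrt n}\Big).
\end{align*}
Since $L(u)\asymp1/\max\{1,|u|\}$, we have
\begin{align}\label{eq-Vn}
\frac{V_n(x)}{\sqrt n}\asymp\frac{V(x)}{\max\{\sqrt n,|x|\}},
\qquad x\in\bb R,\ n\geq1.
\end{align}
From $\phi(u)=\frac1\pi\int_0^\infty e^{-t^2/2}\cos(tu)\,dt$ we also get
\begin{align}\label{eq-p-sine}
L(u)L(v)p(u,v)=\frac2\pi\int_0^\infty e^{-t^2/2}\,
\frac{\sin tu}{u}\,\frac{\sin tv}{v}\,dt,\qquad u,v\in\bb R,
\end{align}
where $\frac{\sin tu}{u}$ is read as $t$ when $u=0$.

\section{Conditioned local limit theorem in the lattice case}\label{sec-result}

\subsection{Main result}

For $\hbar>0$ and $a\in[0,\hbar)$, we call $X_1$ $(\hbar,a)$-lattice if
$\bb P(X_1\in\hbar\bb Z+a)=1$ and the span $\hbar$ is the largest possible.

\begin{theorem}\label{thm-main}
Suppose that $X_1$ is $(\hbar,a)$-lattice and satisfies \eqref{eq-moments}, and
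let $0<\gamma<\min\{1,\delta\}$. There is a constant $c$ such that, for all
$n\geq2$ and all $x,y\in\bb R$ with $y-x\in\hbar\bb Z+na$,
\begin{align*}
&\bigg|\bb P\big(x+S_n=y,\ \tau_x>n-1\big)
-\hbar\frac{V_n(x)\check V_n(y)}{\sigma^3n^{3/2}}\,
p\Big(\frac{x}{\sigma\sqrt n},\frac{y}{\sigma\sqrt n}\Big)\bigg|\\
&\qquad\qquad\leq c\,
\frac{\big(n^{-\delta/4}+V_n(x)\big)\big(n^{-\delta/4}+\check V_n(y)\big)}
{n^{3/2}}\,n^{-\gamma/2}.
\end{align*}
\end{theorem}

Theorem 3.1 of \cite{GX25} is the same inequality with $n^{-\delta/8}$ in place
of $n^{-\delta/4}$ and $n^{-\delta/(8(3+\delta))}\log n$ in place of
$n^{-\gamma/2}$. It follows from Theorem \ref{thm-main}, for every $\delta>0$,
on choosing $\gamma=\frac{\delta}{4(3+\delta)}$.

\subsection{An equivalence result}

The smaller remainder enlarges the region in which the approximation is an
asymptotic equivalence. In \cite{GX25} the exponent $q$ below is required to
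be less than $\frac{\delta}{8(3+\delta)}$.

\begin{corollary}
Under the assumptions of Theorem \ref{thm-main}, let
$0\leq q<\frac12\min\{1,\delta\}$. As $n\to\infty$,
\begin{align*}
\bb P\big(x+S_n=y,\ \tau_x>n-1\big)\sim
\hbar\frac{V_n(x)\check V_n(y)}{\sigma^3n^{3/2}}\,
p\Big(\frac{x}{\sigma\sqrt n},\frac{y}{\sigma\sqrt n}\Big),
\end{align*}
uniformly over $x,y\geq0$ such that $y-x\in\hbar\bb Z+na$ and
$p\big(\frac{x}{\sigma\sqrt n},\frac{y}{\sigma\sqrt n}\big)\geq n^{-q}$.
\end{corollary}

\begin{proof}
By \eqref{eq-Vlinear} and \eqref{eq-Vn}, both $V_n$ and $\check V_n$ are at
least $c^{-1}$ on $[0,\infty)$. The relative error is therefore at most
$cn^{q-\gamma/2}$, and we may take $\gamma>2q$.
\end{proof}

\section{Auxiliary statements}\label{sec-aux}

Dividing $X_i$, $x$ and $y$ by $\hbar$ divides $a$, $\sigma$, $V(x)$ and
$\check V(y)$ by $\hbar$. This leaves the left-hand side in Theorem
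\ref{thm-main} unchanged and alters the right-hand side by a bounded factor.
From now on we therefore take $\hbar=1$, and we fix
$\gamma\in(0,\min\{1,\delta\})$.

\subsection{Elementary bounds}

For $\theta\geq0$, write
\begin{align*}
\varphi=\bb E e^{i\theta X_1},\qquad \rho=e^{-\sigma^2\theta^2/2},\qquad
g(z)=\frac{\sin\theta z}{z},\qquad \ee_n=\theta^\gamma+n^{-\gamma/2},
\end{align*}
with $g(0)=\theta$. The dependence of these four quantities on $\theta$ is left
implicit. Since the span is maximal, $|\varphi|<1$ for $\theta\in(0,\pi]$.
Together with Taylor's formula at $0$, this yields a constant $\kappa>0$ such
that, for $\theta\in[0,\pi]$ and $n\geq1$,
\begin{align}\label{eq-cf}
\max\{|\varphi|,\rho\}\leq e^{-\kappa\theta^2},\qquad
|\varphi-\rho|\leq c\theta^{2+\gamma},\qquad
\sum_{j=0}^{n-1}e^{-\kappa j\theta^2}\leq\frac{cn}{1+n\theta^2}.
\end{align}
By Fourier inversion,
\begin{align}\label{eq-conc}
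\sup_{z\in\bb R}\bb P(S_n=z)\leq\frac1\pi\int_0^\pi|\varphi|^n\,d\theta
\leq\frac{c}{\sqrt n}.
\end{align}
Finally, as $|1-\frac{\sin u}{u}|\leq2\min\{1,u^2\}$, we have for $z\in\bb R$,
$\theta\geq0$ and $r\in[0,2]$,
\begin{align}\label{eq-g}
|g(z)|\leq\min\{\theta,1/|z|\},\qquad |g(z)-\theta|\leq2\theta|\theta z|^r.
\end{align}

\subsection{Bounds for the exit time and the exit position}

For $x\geq0$, let $Z_x=x+S_{\tau_x}<0$ be the exit position, so that
$V(x)=x-\bb E Z_x$, and put
\begin{align*}
h_n(x)=\min\Big\{1,\frac{1+x}{\sqrt n}\Big\}.
\end{align*}
Note that $h_n(x)\leq h_j(x)\leq\sqrt{n/j}\,h_n(x)$ for $1\leq j\leq n$.

\begin{lemma}\label{lem-exit}
Let $r\in[0,1]$ and $s\geq0$ satisfy $r+s\leq1+\delta$. For all $x\geq0$ and
$n\geq1$,
\begin{align}
\bb P(\tau_x\geq n)&\leq c\,h_n(x),\label{eq-persist}\\
\bb E\big(|Z_x|^s;\tau_x=n\big)&\leq c\,h_n(x)\,n^{-(1+r)/2}.\label{eq-exit}
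\end{align}
\end{lemma}

\begin{proof}
Both $S_n^+=\max\{S_n,0\}$ and the indicator of $\{\tau_x>n\}$ are
non-decreasing functions of the increments, and $S_n^+\leq x+S_n$ on
$\{\tau_x>n\}$. The Harris inequality and optional stopping give
\begin{align*}
\bb P(\tau_x>n)\,\bb E S_n^+\leq\bb E(x+S_n;\tau_x>n)
=x-\bb E(Z_x;\tau_x\leq n)\leq V(x).
\end{align*}
By the central limit theorem, $\bb E S_n^+\geq c^{-1}\sqrt n$. With
\eqref{eq-Vlinear} we get $\bb P(\tau_x>n)\leq ch_n(x)$, and
\eqref{eq-persist} follows (it is trivial for $n=1$).

Next we show that, for $w\geq0$,
\begin{align}\label{eq-local}
\bb P(x+S_{n-1}=w,\ \tau_x\geq n)\leq c\,h_n(x)\,h_n(w)\,n^{-1/2}.
\end{align}
This is trivial for $n\leq3$. Otherwise let $k=\lfloor(n-1)/3\rfloor$. On the
event in \eqref{eq-local}, the first $k$ increments satisfy $\tau_x>k$, and the
last $k$ satisfy $w-X_{n-1}-\dots-X_{n-j}\geq0$ for $1\leq j\leq k$. Given
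these two blocks, the sum of the remaining $n-1-2k\geq k$ increments must take
one prescribed value. By independence and \eqref{eq-conc}, the probability is
at most $ck^{-1/2}\,\bb P(\tau_x>k)\,\bb P(\check\tau_w>k)$, and
\eqref{eq-persist} gives \eqref{eq-local}.

Put $Y=1+|X_n|$. On $\{\tau_x=n\}$ we have $|Z_x|\leq|X_n|$, and
$w=x+S_{n-1}$ lies in $[0,|X_n|)$. Given $X_n$, this leaves at most $Y$ lattice
values of $w$, and each satisfies $h_n(w)\leq h_n(w)^r\leq(Y/\sqrt n)^r$.
Summing \eqref{eq-local} over these values, we obtain
\begin{align*}
\bb E\big(|Z_x|^s;\tau_x=n\big)
\leq c\,h_n(x)\,n^{-(1+r)/2}\,\bb E Y^{1+r+s},
\end{align*}
and $\bb E Y^{1+r+s}\leq\bb E Y^{2+\delta}<\infty$.
\end{proof}

Summing \eqref{eq-exit} with $(r,s)=(\gamma,1)$ gives, for $x\geq0$ and
$n\geq1$,
\begin{align}\label{eq-trunc}
\bb E(|Z_x|;\tau_x\leq n)\leq cn^{(1-\gamma)/2},\qquad
\bb E(|Z_x|;\tau_x>n)\leq c(1+x)n^{-\gamma/2}.
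\end{align}
We shall also need
\begin{align}\label{eq-Zmom}
\bb E|Z_x|\leq c(1+x)^{1-\gamma},\qquad \bb E|Z_x|^{1+\gamma}\leq c(1+x).
\end{align}
For the first bound, add the two parts of \eqref{eq-trunc} with
$n=\lceil(1+x)^2\rceil$. For the second, take $s=1+\gamma$ and
$r=\min\{1,\delta\}-\gamma>0$ in \eqref{eq-exit}; the right-hand side is then
at most $c(1+x)n^{-1-r/2}$, which is summable in $n$.

\section{Proof of the main result}\label{sec-proof}

For $x\in\bb R$, $n\geq0$ and $\theta\geq0$, define
\begin{align*}
F_n(x)=\bb E\big(e^{i\theta(x+S_n)};\tau_x>n\big),\qquad
G_n(x)=\rho^n\,V(x)\,g(x).
\end{align*}
Thus $\Im F_n(x)$ is the sine transform of the law of the killed walk, and
$G_n(x)$ is its proposed approximation.

\subsection{The sine transform for non-negative starting points}

\begin{proposition}\label{prop-pos}
For all $x\geq0$, $n\geq1$ and $\theta\in[0,\pi]$,
\begin{align*}
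|F_n(x)|\leq\frac{c\,h_n(x)}{1+n\theta^2},\qquad
|\Im F_n(x)-G_n(x)|\leq c\,h_n(x)\,\ee_n.
\end{align*}
\end{proposition}

\begin{proof}
We drop $x$ from the notation $F_j$, $h_j$, $\tau$, $Z$. Since $X_j$ is
independent of $S_{j-1}$ and of the event $\{\tau>j-1\}$,
\begin{align}\label{eq-rec}
F_j=\varphi F_{j-1}-\bb E\big(e^{i\theta Z};\tau=j\big),\qquad
F_0=e^{i\theta x}.
\end{align}
Iterating from $k=\lfloor n/2\rfloor$ gives
\begin{align*}
|F_n|\leq|\varphi|^{n-k}\,\bb P(\tau>k)
+\sum_{j=k+1}^n|\varphi|^{n-j}\,\bb P(\tau=j).
\end{align*}
By Lemma \ref{lem-exit} with $(r,s)=(1,0)$, we have $\bb P(\tau>k)\leq ch_n$
and $\bb P(\tau=j)\leq ch_n/n$ for $k<j\leq n$. The first assertion now follows
from \eqref{eq-cf}.

For the second assertion, we compare $\Im F_n$ with $\rho^nB_n$, where
\begin{align*}
B_j=\sin\theta x-\bb E(\sin\theta Z;\tau\leq j).
\end{align*}
The difference $D_j=\Im F_j-\rho^jB_j$ vanishes for $j=0$ and, by
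\eqref{eq-rec}, satisfies
\begin{align*}
D_j-\rho D_{j-1}=\Im\big((\varphi-\rho)F_{j-1}\big)
-(1-\rho^j)\,\bb E(\sin\theta Z;\tau=j).
\end{align*}
The first term on the right is at most $c\theta^{2+\gamma}h_j$ in absolute
value, by \eqref{eq-cf} and \eqref{eq-persist}. In the second term,
$1-\rho^j\leq\min\{1,\sigma^2j\theta^2\}\leq c\theta\sqrt j$, while
\eqref{eq-exit} with $(r,s)=(\gamma,1)$ bounds the expectation by
$c\theta h_jj^{-(1+\gamma)/2}$. Hence
$|D_j-\rho D_{j-1}|\leq c\theta^2h_j\ee_j$. As $\rho^{n-j}$ is non-decreasing
in $j$ and $h_j\ee_j$ is non-increasing, Chebyshev's sum inequality yields
\begin{align}\label{eq-D}
|D_n|\leq c\theta^2\sum_{j=1}^n\rho^{n-j}h_j\ee_j
\leq c\bigg(\theta^2\sum_{j=0}^{n-1}\rho^j\bigg)
\bigg(\frac1n\sum_{j=1}^nh_j\ee_j\bigg)\leq c\,h_n\ee_n.
\end{align}
The last step uses \eqref{eq-cf}, the bound
$h_j\ee_j\leq(n/j)^{(1+\gamma)/2}h_n\ee_n$, and $\gamma<1$.

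It remains to replace $B_n$ by $V(x)g(x)$. Since $V(x)=x-\bb E Z$,
\begin{align*}
\Delta:=V(x)g(x)-B_n=\bb E\big(Zg(Z);\tau\leq n\big)-g(x)\,\bb E Z.
\end{align*}
We estimate $\Delta$ by \eqref{eq-g}, \eqref{eq-trunc} and \eqref{eq-Zmom}. If
$x>\sqrt n$, then $h_n=1$ and
\begin{align*}
|\Delta|\leq\theta\,\bb E(|Z|;\tau\leq n)+\frac{\bb E|Z|}{x}
\leq c(1+\theta\sqrt n)\,n^{-\gamma/2}.
\end{align*}
If $x\leq\sqrt n$, then $1+x\leq2\sqrt n\,h_n$. Subtracting $\theta$ from both
$g(Z)$ and $g(x)$, we get
\begin{align*}
|\Delta|&\leq\bb E\big(|Z|\,|g(Z)-\theta|\big)+|g(x)-\theta|\,\bb E|Z|
+\theta\,\bb E(|Z|;\tau>n)\\
&\leq2\theta^{1+\gamma}\big(\bb E|Z|^{1+\gamma}+x^\gamma\,\bb E|Z|\big)
+c\theta(1+x)n^{-\gamma/2}
\leq c\theta\sqrt n\,h_n\ee_n.
\end{align*}
In both cases
$\rho^n|\Delta|\leq c\rho^n(1+\theta\sqrt n)h_n\ee_n\leq ch_n\ee_n$. Since
$\Im F_n-G_n=D_n-\rho^n\Delta$, the second assertion follows from
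\eqref{eq-D}.
\end{proof}

\subsection{Extension to arbitrary starting points}

For $x\in\bb R$, put
\begin{align*}
W_n(x)=\frac{n^{-\delta/4}+V_n(x)}{\sqrt n}.
\end{align*}
By \eqref{eq-g}, $|g(x)|\leq(1+\theta\sqrt n)/\max\{\sqrt n,|x|\}$. So
\eqref{eq-Vn} gives, for all $x\in\bb R$, $n\geq1$ and $\theta\geq0$,
\begin{align}\label{eq-G}
|G_n(x)|\leq c\rho^n(1+\theta\sqrt n)\,W_n(x)
\leq\frac{c\,W_n(x)}{1+n\theta^2}.
\end{align}

\begin{proposition}\label{prop-all}
For all $x\in\bb R$, $n\geq1$ and $\theta\in[0,\pi]$,
\begin{align*}
|F_n(x)|\leq\frac{c\,W_n(x)}{1+n\theta^2},\qquad
|\Im F_n(x)-G_n(x)|\leq c\,W_n(x)\,\ee_n.
\end{align*}
\end{proposition}

\begin{proof}
For $x\geq0$ this follows from Proposition \ref{prop-pos}, because
$h_n(x)\leq cW_n(x)$ by \eqref{eq-Vlinear} and \eqref{eq-Vn}. For $n=1$ it
follows from $|F_1|\leq1\leq W_1$ and \eqref{eq-G}.

Let $x<0$ and $n\geq2$. Write $U=x+X_1$ and $\bb E_+Y=\bb E(Y;U\geq0)$. By the
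Markov property and \eqref{eq-defV},
\begin{align*}
F_n(x)=\bb E_+F_{n-1}(U),\qquad V(x)=\bb E_+V(U).
\end{align*}
On $\{U\geq0\}$, both $U$ and $|x|$ are at most $X_1$, and
$V(U)\leq c(1+X_1)$. We have
\begin{align}\label{eq-Vneg}
V(x)\leq c\sqrt n\,W_n(x).
\end{align}
Indeed, this follows from \eqref{eq-Vn} if $|x|\leq\sqrt n$, and otherwise
$V(x)\leq c\,\bb E(1+X_1;X_1>\sqrt n)\leq cn^{-\delta/2}$. Consequently
\begin{align*}
\bb E_+h_{n-1}(U)\leq\frac{c\,\bb E_+V(U)}{\sqrt n}\leq c\,W_n(x).
\end{align*}
Averaging Proposition \ref{prop-pos} over $U$ therefore proves both assertions,
with $\bb E_+G_{n-1}(U)$ in place of $G_n(x)$. The difference between these two
quantities is
\begin{align*}
R=\rho^{n-1}\,\bb E_+\big[V(U)\big(g(U)-\rho g(x)\big)\big].
\end{align*}
By \eqref{eq-g} with $r=1$ and $r=2$, and since $(1-\rho)|g(x)|\leq c\theta^3$,
we have on $\{U\geq0\}$
\begin{align*}
|g(U)-\rho g(x)|\leq c\min\{\theta^2X_1,\theta^3X_1^2\}+c\theta^3.
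\end{align*}
Use the second entry of the minimum when $X_1\leq n^{1/4}$ and the first when
$X_1>n^{1/4}$. As $\bb E(X_1^2;X_1>n^{1/4})\leq cn^{-\delta/4}$, we get
\begin{align*}
|R|\leq c\rho^{n-1}\big(\theta^3\sqrt n\,V(x)+\theta^2n^{-\delta/4}\big)
\leq c\,\frac{V(x)+n^{-\delta/4}}{n}.
\end{align*}
By \eqref{eq-Vneg}, this is at most $cW_n(x)/\sqrt n\leq cW_n(x)\ee_n$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}

Let $k=\lfloor n/2\rfloor$ and $m=n-k$. Since $y-x\in\bb Z+na$, the two
sub-probability laws
\begin{align*}
\mu(w)=\bb P(x+S_k=w,\ \tau_x>k),\qquad
\check\mu(w)=\bb P(y+\check S_m=w,\ \check\tau_y>m)
\end{align*}
are carried by the same set $\Lambda=(\bb Z+x+ka)\cap[0,\infty)$. Conditioning
on the position at time $k$ and reversing the order of the last $m$ increments,
we find
\begin{align*}
P:=\bb P\big(x+S_n=y,\ \tau_x>n-1\big)=\sum_{w\in\Lambda}\mu(w)\check\mu(w).
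\end{align*}
Choose $b\in(0,1]$ such that $\Lambda+b=\{1,2,\dots\}$. The functions
$\theta\mapsto\sqrt{2/\pi}\,\sin\theta(w+b)$, $w\in\Lambda$, are orthonormal on
$[0,\pi]$. Parseval's identity therefore gives
\begin{align}\label{eq-parseval}
P=\frac2\pi\int_0^\pi A\check A\,d\theta,\qquad
A=\Im\big(e^{i\theta b}F_k(x)\big),\quad
\check A=\Im\big(e^{i\theta b}\check F_m(y)\big).
\end{align}
On the other hand, with $G=G_k(x)$ and $\check G=\check G_m(y)$, the
substitution $t=\sigma\sqrt n\,\theta$ in \eqref{eq-p-sine} gives
\begin{align}\label{eq-mainterm}
M:=\frac{V_n(x)\check V_n(y)}{\sigma^3n^{3/2}}\,
p\Big(\frac{x}{\sigma\sqrt n},\frac{y}{\sigma\sqrt n}\Big)
=\frac2\pi\int_0^\infty G\check G\,d\theta.
\end{align}

Since $n/3\leq k,m\leq n$, \eqref{eq-Vn} shows that $W_k(x)\leq cW_n(x)$ and
$\check W_m(y)\leq c\check W_n(y)$. For $\theta\in[0,\pi]$ we have
$|e^{i\theta b}-1|\leq\theta\leq c\ee_n$, so Proposition \ref{prop-all} yields
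\begin{align*}
|A-G|\leq\theta|F_k(x)|+|\Im F_k(x)-G|\leq c\,W_n(x)\,\ee_n,
\end{align*}
and likewise $|\check A-\check G|\leq c\check W_n(y)\ee_n$. Bounding
$|\check A|$ by Proposition \ref{prop-all} and $|G|$ by \eqref{eq-G}, we obtain
\begin{align*}
|A\check A-G\check G|\leq|A-G|\,|\check A|+|G|\,|\check A-\check G|
\leq c\,W_n(x)\check W_n(y)\,\frac{\ee_n}{1+n\theta^2}.
\end{align*}
For $\theta>\pi$ we have $\ee_n\geq1$, so by \eqref{eq-G} the last expression
also bounds $|G\check G|$. Subtracting \eqref{eq-mainterm} from
\eqref{eq-parseval}, we conclude that
\begin{align*}
|P-M|&\leq c\,W_n(x)\check W_n(y)
\int_0^\infty\frac{\theta^\gamma+n^{-\gamma/2}}{1+n\theta^2}\,d\theta\\
&=c\,\frac{W_n(x)\check W_n(y)}{n^{(1+\gamma)/2}}
\int_0^\infty\frac{t^\gamma+1}{1+t^2}\,dt.
\end{align*}
The last integral is finite because $\gamma<1$. By the definition of $W_n$ and
$\check W_n$, this is the bound stated in Theorem \ref{thm-main}. \qed

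\end{document}
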